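\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\title[Counting Digits in Width-$w$ Non-Adjacent Forms]{A Renewal Equation for
  Counting Digits \\ in Width-$w$ Non-Adjacent Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

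\begin{abstract}
  Let $\tau$ be an imaginary quadratic integer, and write the elements of
  $\Z[\tau]$ as width-$w$ non-adjacent forms with digits of minimal norm.
  Heuberger and Krenn found an asymptotic formula, with a fluctuating second
  term, for the total number of occurrences of a non-zero digit in a dilated
  region.

  We give a short, self-contained proof of their theorem, with the same error
  terms and including the explicit series for the fluctuation. Once complex
  dilations are allowed, removing the last block of digits gives a three-term
  linear recurrence for the counting function, and the asymptotic formula
  follows from it. No fractal tiling, dimension estimate or computer
  verification is needed. The fluctuation turns out to be continuous whether
  or not it is periodic. We also correct a normalisation and the periodicity
  condition in the original statement.
\end{abstract}

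\maketitle
\tableofcontents


\section{Introduction}
\label{sec:intro}

Let $\tau$ be an imaginary quadratic algebraic integer with $\abs\tau>1$, and
let $w\geq2$. Take as digits $0$ and one element of least absolute value from
each residue class of $\Z[\tau]$ modulo $\tau^w$ that is not divisible by
$\tau$. Every element of $\Z[\tau]$ then has exactly one expansion to the base
$\tau$ whose non-zero digits are at least $w$ positions apart. This is its
width-$w$ non-adjacent form, or $w$-NAF.

Fix a non-zero digit $\eta$ and a bounded region $U\subseteq\C$, and let $Z(N)$
count the occurrences of $\eta$ in the $w$-NAFs of all lattice points in $NU$.
The main result of Heuberger and Krenn~\cite{HK}, their Counting Theorem,
expresses $Z(N)$ as a main term of order $N^2\log N$, an explicit fluctuation
of order $N^2$, and an error that is smaller by a power of $N$. The purpose of
this note is to prove that result, Theorem~\ref{thm:count} below, in a simpler
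way.

The proof in~\cite{HK} uses the method of Delange~\cite{Delange}. It treats
each digit position by means of a fractal set and splits the resulting sum of
integrals into six parts. In preparation it develops bounds for the values of
$w$-NAFs (partly by computer), expansions of all complex numbers, a tiling of
the plane, and an estimate for the dimension of the boundary of the tiles. The
only other proof known to us is in Krenn's extension to lattices of higher
dimension~\cite{Krenn}, which takes the same route and requires $w$ to be large
enough.

We treat all positions at once. Put $q=\abs\tau^2$, and let $F(t)$ be the count
for the region $tU$, where $t$ is now a \emph{complex} number. A $w$-NAF ends
either in $0$ or in a block $0^{w-1}\xi$ with $\xi\neq0$. Deleting this ending
divides the region by $\tau$ or by $\tau^w$ and shifts it by a bounded amount.
The shift matters only near the boundary of the region, so
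\begin{equation*}
  F(t)=F(t/\tau)+(q^w-q^{w-1})F(t/\tau^w)+\text{const}\cdot\abs t^2
  +\text{boundary error}.
\end{equation*}
Along $t,\tau t,\tau^2t,\dots$ this is a linear recurrence with constant
coefficients. Solving it gives the main term, the fluctuation and the error
terms together.

The ingredients have a history. Turning approximate self-similarity into a
renewal equation is a standard device in fractal geometry, see
Lalley~\cite{Lalley}. Splitting off the last digit is equally standard for
digital sums; a recent example on the real line, where the fluctuation is also
obtained as a scaling limit, is Zhou~\cite[Section~2]{Zhou}. Digital sums over
Gaussian integers in large discs were analysed by Grabner, Kirschenhofer and
Prodinger~\cite{GKP} and by Drmota, Grabner and Liardet~\cite{DGL}; there
digit recursions enter through generating functions. Our contribution is the
observation that the scalar recurrence above suffices for the asymptotic
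formula of~\cite{HK}, and that the explicit series can then be identified by a
limit argument with no error analysis.

Section~\ref{sec:background} gives some background. In
Section~\ref{sec:expansions} we prove that the expansions exist and have
logarithmic length. Section~\ref{sec:polynomial} locates the roots of the
recurrence, and Section~\ref{sec:cells} bounds the boundary error.
Section~\ref{sec:charset} introduces the set that appears in the explicit
series; it is needed for nothing else. The theorem is stated and proved in
Section~\ref{sec:counting}. No result of~\cite{HK} is used in the proof.

Two details of the statement in the arXiv version of~\cite{HK} have to be
corrected. A division by the area of a lattice cell is missing, and the
condition for period $p$ must read $e^{i\theta p}U=U$ instead of
$e^{2i\theta p}U=U$, where $\theta=\arg\tau$. Remarks~\ref{rem:normalisation}
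and~\ref{rem:period} show that both changes are necessary.


\section{Background}
\label{sec:background}

On the elliptic curves studied by Koblitz~\cite{Koblitz}, the Frobenius map acts
as an imaginary quadratic integer $\tau$. A multiple of a point can be computed
from an expansion of the multiplier to the base $\tau$, at the price of one
curve addition for each non-zero digit. Solinas~\cite{Solinas} introduced the
digits of minimal norm for this purpose, and counting digits amounts to finding
the average cost of his method.

The existence of $w$-NAFs was first shown for particular bases, see
Solinas~\cite{Solinas} and Blake, Murty and Xu~\cite{BMX}. The proof for all
imaginary quadratic bases in~\cite{HK} leaves finitely many cases to a computer.
Heuberger and Krenn~\cite{HKexist} later adapted an idea of Germ\'an and
Kov\'acs~\cite{GK} to obtain a criterion which here reads $\abs\tau^w>2$. We use
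the same idea, namely that a digit is no larger than the number it is taken
from, and settle the remaining case $\abs\tau^w=2$ by examining when equality
holds.


\section{Digits and Expansions}
\label{sec:expansions}

Throughout, $\tau=\abs\tau e^{i\theta}$ is an imaginary quadratic algebraic
integer with $\abs\tau>1$, and $w\geq2$ is an integer. We write
$\Lambda=\Z[\tau]$ and $q=\abs\tau^2$, so that $q\geq2$ is an integer and
$\tau^n\Lambda$ has index $q^n$ in $\Lambda$. All logarithms are to the base
$\abs\tau$, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement
is true or false.

\begin{definition}[Digits and $w$-NAFs]
  Let $\cD^\bullet$ consist of one element of least absolute value from each
  class of $\Lambda$ modulo $\tau^w$ that is not contained in $\tau\Lambda$.
  Ties may be broken in any way. The \emph{digit set} is
  $\cD=\cD^\bullet\cup\{0\}$. A sequence of digits is a \emph{$w$-NAF} if the
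  indices of any two non-zero terms differ by at least $w$. A \emph{$w$-NAF of}
  $z\in\Lambda$ is a finitely supported $w$-NAF $(\xi_j)_{j\geq0}$ with
  $z=\sum_j\xi_j\tau^j$. We write it as a word $\ldots\xi_1\xi_0$.
\end{definition}

Thus $\#\cD^\bullet=q^w-q^{w-1}$, and we have the partition
\begin{equation}
  \label{eq:partition}
  \Lambda=\tau\Lambda\;\uplus\biguplus_{\xi\in\cD^\bullet}(\xi+\tau^w\Lambda).
\end{equation}
With $M=\max_{\xi\in\cD}\abs\xi/(\abs\tau-1)$, any digits $\xi_i$, $i\in\Z$,
satisfy
\begin{equation}
  \label{eq:upper}
  \Bigl\lvert\sum_{i<n}\xi_i\tau^i\Bigr\rvert\leq M\abs\tau^n.
\end{equation}

\begin{proposition}[Existence and Length]
  \label{pro:expansions}
  \leavevmode
  \begin{enumerate}[(a)]
  \item Every $z\in\Lambda$ has a unique $w$-NAF $(\eps_j(z))_{j\geq0}$.
  \item The digits $\eps_0(z),\dots,\eps_j(z)$ depend only on $z$ modulo
    $\tau^{j+w}$.
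  \item There is a constant $f>0$ such that
    \begin{equation}
      \label{eq:lower}
      \eps_j(z)\neq0\quad\text{implies}\quad\abs z\geq f\abs\tau^j.
    \end{equation}
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) Using~\eqref{eq:partition}, define $T\colon\Lambda\to\Lambda$ by
  $T(\tau y)=y$ and $T(\xi+\tau^wy)=y$. Reduction modulo $\tau$ and $\tau^w$
  shows that the $w$-NAFs of $z$ are exactly the $w$-NAFs of $Tz$ followed by
  $0$ in the first case, and by $0^{w-1}\xi$ in the second. In particular, the
  only $w$-NAF of $0$ is the zero sequence. It remains to show that every orbit
  of $T$ reaches $0$.

  Let $z\neq0$. In the first case $\abs{Tz}<\abs z$. In the second case
  $\abs\xi\leq\abs z$ by minimality, so
  \begin{equation*}
    \abs{Tz}=\abs\tau^{-w}\abs{z-\xi}\leq2\abs\tau^{-w}\abs z\leq\abs z.
  \end{equation*}
  Hence every orbit ends in a cycle on which the absolute value is constant.
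  Suppose this cycle is not $\{0\}$. Then each of its points $z$ falls under the
  second case with equality throughout. This forces $q=w=2$, $\xi=-z$ and
  $Tz=2z/\tau^2$. There are only two non-zero digits, so the cycle has length at
  most $2$ and $(2/\tau^2)^2=1$. As $\tau$ is not real, we get $Tz=-z$. But then
  $z$ and $-z$ are both digits, although $-z=\xi\equiv z\pmod{\tau^w}$, a
  contradiction.

  (b) If $z\equiv z'\pmod{\tau^{j+w}}$, then $z$ and $z'$ lie in the same part
  of~\eqref{eq:partition}. So their $w$-NAFs end in the same block, of length
  $k\in\{1,w\}$, and $Tz\equiv Tz'\pmod{\tau^{j-k+w}}$. Now use induction
  on~$j$.

  (c) For $z\neq0$ choose $n\geq0$ with $\abs\tau^{n-1}<\abs z\leq\abs\tau^n$.
  By~\eqref{eq:upper}, the lattice point $\sum_{i\geq n}\eps_i(z)\tau^{i-n}$ has
  absolute value at most $1+M$. There are finitely many such points, so their
  $w$-NAFs have length at most some constant $\ell$. Thus $\eps_j(z)\neq0$
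  implies $j\leq n+\ell-1$, and we can take $f=\abs\tau^{-\ell}$.
\end{proof}

From now on, $f$ is any positive constant satisfying~\eqref{eq:lower}. We fix
$\eta\in\cD^\bullet$ and put $s(z)=\sum_j[\eps_j(z)=\eta]$. For $y,z\in\Lambda$
and $\xi\in\cD^\bullet$ we have
\begin{equation}
  \label{eq:s}
  s(\tau y)=s(y),\qquad s(\xi+\tau^wy)=s(y)+[\xi=\eta],\qquad
  s(z)=O(\log(2+\abs z)).
\end{equation}


\section{The Polynomial of the Recurrence}
\label{sec:polynomial}

Set $a=1/q$ and $b=1-a$, so that $\#\cD^\bullet=bq^w$. Our recurrence will be
governed by
\begin{equation}
  \label{eq:Q}
  1-aX-bX^w=(1-X)Q(X),\qquad Q(X)=1+b(X+\dots+X^{w-1}).
\end{equation}
The constants of the theorem are
\begin{equation}
  \label{eq:constants}
  e_w=\frac{1}{q^{w-1}((q-1)w+1)},\qquad
  \rho=\Bigl(1+\frac1{qw^3}\Bigr)^{-1},\qquad \alpha=2+\log\rho<2.
\end{equation}
Note that $Q(1)=a+bw=1/(q^we_w)$.

The following bound appears in~\cite[Section~5]{HK} with a proof due to Wagner.
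We give a different proof, which needs no case distinction.

\begin{lemma}[Zeros of $Q$]
  \label{lem:zeros}
  The polynomial $Q$ has no zero $\zeta$ with $\abs\zeta\leq1/\rho$. Hence
  $1/Q(X)=\sum_{k\geq0}r_kX^k$ with $r_k=O(\rho_0^k)$ for some
  $0<\rho_0<\rho$.
\end{lemma}

\begin{proof}
  Let $R=1/\rho=1+a/w^3$, so that $R^{2w}\leq e^{2a/w^2}\leq e^{1/4}$. Suppose
  that $Q(\zeta)=0$ and $\abs\zeta\leq R$. Then $a\zeta+b\zeta^w=1$, that is,
  $b(\zeta^w-1)=-a(\zeta-1)$. Therefore
  \begin{equation*}
    \frac ab\abs{\zeta-1}^2=a\abs{\zeta-1}^2+b\abs{\zeta^w-1}^2
    =a\abs\zeta^2+b\abs\zeta^{2w}-1\leq e^{2a/w^2}-1\leq\frac{3a}{w^2},
  \end{equation*}
  and so $\abs{\zeta-1}\leq\sqrt3/w$. Since
  $\abs{\zeta^k-1}\leq kR^w\abs{\zeta-1}$ for $k<w$, we obtain
  \begin{equation*}
    bw<Q(1)=\abs{Q(1)-Q(\zeta)}\leq b\,\frac{w^2}{2}R^w\abs{\zeta-1}
    \leq\frac{\sqrt3\,e^{1/8}}{2}\,bw.
  \end{equation*}
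  This is impossible, because $e^{1/4}<4/3$.
\end{proof}


\section{Cells Near the Boundary}
\label{sec:cells}

Let $\lambda$ be Lebesgue measure, and let $V$ be the Voronoi cell of $0$, that
is, the set of $v\in\C$ with $\abs v\leq\abs{v-z}$ for all $z\in\Lambda$. The
\emph{cells} $z+V$, $z\in\Lambda$, are compact and convex. They cover $\C$,
overlap only in null sets, and have area
$\lambda(V)=\abs{\operatorname{Im}\tau}$. The condition on the region is the
same as in~\cite{HK}.

\begin{definition}[Regular Regions]
  Let $1\leq\delta<2$. A bounded measurable set $U\subseteq\C$ is
  \emph{$\delta$-regular} if, for real $N\to\infty$, only $O(N^\delta)$ cells
  meet both $NU$ and its complement. We put $\kappa=\lambda(U)/\lambda(V)$.
\end{definition}

For example, finite unions of discs or polygons are $1$-regular.

\begin{lemma}[Boundary Estimates]
  \label{lem:boundary}
  Let $U$ be $\delta$-regular and $R>0$. For complex $t$ with $\abs t\geq2$ the
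  following hold, with constants depending only on $\tau$, $U$, $\delta$
  and~$R$.
  \begin{enumerate}[(a)]
  \item Only $O(\abs t^\delta)$ cells come within distance $R$ of
    $\partial(tU)$.
  \item Every $A\subseteq\Lambda$ satisfies
    $\lambda(V)\,\#(A\cap tU)=\lambda((A+V)\cap tU)+O(\abs t^\delta)$. In
    particular, $\#(\Lambda\cap tU)=\kappa\abs t^2+O(\abs t^\delta)$.
  \item If $\abs{t'-t}\leq1$ and $\abs v\leq R$, then only $O(\abs t^\delta)$
    lattice points lie in exactly one of the sets $tU$ and $t'U+v$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The cells containing a given point form a neighbourhood of it. So each
  boundary point of $\abs tU$ lies in a cell meeting both $\abs tU$ and its
  complement. Hence $\partial(\abs tU)$ is covered by $O(\abs t^\delta)$ discs
  of fixed radius, and by rotation so is $\partial(tU)$. A bounded number of
  cells come within distance $R$ of each disc.

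  (b) A cell that misses $\partial(tU)$ lies inside or outside $tU$, and
  therefore contributes equally to both sides. The other cells are counted
  by~(a).

  (c) Let $z$ be such a point. Exactly one of $z$ and $z'=(z-v)t/t'$ lies in
  $tU$, so the segment between them meets $\partial(tU)$. From $z=O(\abs t)$ and
  $t/t'=1+O(1/\abs t)$ we get $z-z'=O(1)$. Now apply~(a).
\end{proof}


\section{The Characteristic Set}
\label{sec:charset}

The explicit series for the fluctuation involves the following objects
from~\cite[Section~10]{HK}. The rest of Theorem~\ref{thm:count} does not depend
on this section.

\begin{definition}[Characteristic Set and its Approximations]
  Let $\cW$ be the set of sums $\sum_{i<0}\xi_i\tau^i$, where $(\xi_i)_{i<0}$
  is a $w$-NAF with $\xi_{-w}=\eta$. For $j\geq0$, let $\cW_j$ be the set of
  those sums in which $\xi_i=0$ for all $i<-j-w$. Put
  \begin{equation*}
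    K_j=\cW_j+\tau^{-j-w}V,\qquad \beta_j=\lambda(K_j)-\lambda(\cW),\qquad
    E_j=K_j+\Lambda,\qquad E=\cW+\Lambda.
  \end{equation*}
\end{definition}

The set $\cW$ is compact, being a continuous image of a closed subset of
$\cD^\N$. Let
\begin{equation*}
  A_j=\{z\in\Lambda:\eps_j(z)=\eta\},\qquad L_j=\tau^{j+w}\cW_j,\qquad
  \mu_j=q^{-j-w}\,\#L_j.
\end{equation*}
Then $L_j$ consists of the points of $A_j$ with no non-zero digit above
position $j$. By Proposition~\ref{pro:expansions}(b), $A_j$ is the disjoint
union of the classes $z+\tau^{j+w}\Lambda$ with $z\in L_j$. Consequently
\begin{equation}
  \label{eq:Ej}
  E_j=\tau^{-j-w}(A_j+V)\qquad\text{and}\qquad
  \lambda(E_j\cap V)=\lambda(K_j)=\mu_j\lambda(V).
\end{equation}

Part~(b) of the next proposition rests on the fact that a long run of zeros
stops a carry. This fact also underlies the dimension estimate
in~\cite[Section~8]{HK}, which is modelled on Heuberger and
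Prodinger~\cite{HP}. Here convergence without a rate is enough.

\begin{proposition}[Approximation in Measure]
  \label{pro:approx}
  \leavevmode
  \begin{enumerate}[(a)]
  \item We have $\mu_j=e_w+O(\rho^j)$.
  \item The measure of the symmetric difference of $K_j$ and $\cW$ tends
    to~$0$.
  \item We have $\beta_j=(\mu_j-e_w)\lambda(V)$, and $\one_{E_j}\to\one_E$ in
    $L^1$ on bounded sets.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (a) The words representing $L_j$ consist of $\eta$ followed by blocks $0$ and
  $0^{w-1}\xi$, $\xi\in\cD^\bullet$, of total length $j$. Hence
  $\sum_j\mu_jX^j=q^{-w}/(1-aX-bX^w)$. By~\eqref{eq:Q} and
  Lemma~\ref{lem:zeros},
  $\mu_j=q^{-w}(r_0+\dots+r_j)=q^{-w}/Q(1)+O(\rho^j)$.

  (b) The set $K_j$ lies within distance $O(\abs\tau^{-j})$ of the compact set
  $\cW$, so $\lambda(K_j\setminus\cW)\to0$. By~\eqref{eq:upper}, every point of
  $\tau^{j+w}\cW$ is within distance $M$ of $L_j$. Thus
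  $\tau^{j+w}\cW\subseteq L_j+C+V$ for a finite set $C\subseteq\Lambda$
  independent of $j$. If $n_j$ is the number of $z\in L_j$ with
  $z+C\not\subseteq L_j$, it follows that
  $\lambda(\cW\setminus K_j)=O(n_jq^{-j})$.

  Choose $k\geq w$ with $f\abs\tau^{k-w}>M+\max_{v\in C}\abs v$. Suppose that
  $z\in L_j$ has zeros at the positions $m,\dots,m+k-1$, where
  $0\leq m\leq j-k$, and put $y=\sum_{i<m}\eps_i(z)\tau^i$. For $v\in C$ we
  have $\abs{y+v}<f\abs\tau^{m+k-w}$, so by~\eqref{eq:lower} the digits of $y+v$
  vanish from position $m+k-w$ on. Together with the digits of $z$ from position
  $m+k$ on, they form the $w$-NAF of $z+v$. Hence $z+C\subseteq L_j$.

  The points counted by $n_j$ therefore have words of the form
  \begin{equation*}
    \eta0^{i_0}\;0^{w-1}\xi_10^{i_1}\,\cdots\,0^{w-1}\xi_\ell0^{i_\ell}
    \qquad\text{with $\xi_1,\dots,\xi_\ell\in\cD^\bullet$ and
      $0\leq i_0,\dots,i_\ell<k$.}
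  \end{equation*}
  With $h=1+a+\dots+a^{k-1}$ this gives
  $\sum_jn_jq^{-j}\leq h\sum_{\ell\geq0}(bh)^\ell$, which is finite because
  $bh=1-a^k<1$. So $n_jq^{-j}\to0$.

  (c) By (a), (b) and~\eqref{eq:Ej} we have $\lambda(\cW)=e_w\lambda(V)$, which
  gives $\beta_j$. The last claim follows from~(b), since the sets $K_j$ and
  $\cW$ lie in one fixed disc.
\end{proof}


\section{Counting a Digit in a Region}
\label{sec:counting}

We keep the notation of the previous sections. For real $x$ we write
$\{x\}=x-\floor x$. For $B\subseteq\C$ and $k\in\Z$, let $\{B\}_k$ be what is
left of $B$ after removing all scaled cells $\tau^{-k}(z+V)$, $z\in\Lambda$,
that are contained in $B$.

\begin{theorem}[Counting Theorem of Heuberger and Krenn]
  \label{thm:count}
  Let $\eta\in\cD^\bullet$ and $1\leq\delta<2$. Let $U$ be a $\delta$-regular
  subset of the open disc of radius $d$ about $0$, and let
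  $\kappa=\lambda(U)/\lambda(V)$. Then the number
  $Z(N)=\sum_{z\in\Lambda\cap NU}s(z)$ of occurrences of $\eta$ in the $w$-NAFs
  of the lattice points in $NU$ satisfies, as $N\to\infty$,
  \begin{equation}
    \label{eq:main}
    Z(N)=\kappa e_wN^2\log N+N^2\psi(\log N)
    +O(N^\alpha\log N)+O(N^\delta\log N),
  \end{equation}
  with $e_w$ and $\alpha$ from~\eqref{eq:constants}. The function
  $\psi\colon\R\to\R$ has the following properties.
  \begin{enumerate}[(a)]
  \item It is continuous.
  \item If $e^{i\theta p}U=U$ for some $p\in\N$, then it is $p$-periodic.
  \item Let $f>0$ satisfy~\eqref{eq:lower}, and let $c\geq\log d-\log f$ be an
    integer, for instance $c=\floor{\log d-\log f}+1$. With
    $U_x=\abs\tau^{\{x\}-c}e^{-i\theta(\floor x+c)}U$ we have
    \begin{multline*}
      \psi(x)=\kappa e_w(c+1-\{x\})
      +\kappa\sum_{j=0}^\infty\frac{\beta_j}{\lambda(V)}\\
      +\frac{\abs\tau^{2(c-\{x\})}}{\lambda(V)}\sum_{j=0}^\infty
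      \int_{\{U_x\}_{j-w}}\bigl(\one_E(\tau^{j-w}y)-e_w\bigr)\,dy,
    \end{multline*}
    and both series converge absolutely.
  \end{enumerate}
\end{theorem}

The next three remarks compare this with the statement
in~\cite[Section~11]{HK}. They are not used in the proof.

\begin{remark}[Normalisation]
  \label{rem:normalisation}
  The three summands in~(c) correspond to $\psi_{\eta,\mathcal M}$,
  $\psi_{\eta,\mathcal Q}$ and $\psi_{\eta,\mathcal P}$ in~\cite{HK}. There
  $W_\eta$ denotes $\cW$ reduced modulo $\Lambda$, and $\one_E$ is written as
  the indicator function of $W_\eta$ applied to a fractional part. That paper
  has $\lambda(U)$ instead of $\kappa$ in the main term and in the first
  summand, and $\lambda(W_\eta)=e_w\lambda(V)$ instead of $e_w$ in the
  integrand. The formulas agree if $\lambda(V)=1$. The difference comes from its
  lemma on the ``Zero Part'', where
  $\int_V(\one_{W_\eta}-\lambda(W_\eta))$ is taken to be $0$; this integral
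  equals $\lambda(W_\eta)(1-\lambda(V))$. The factor $\kappa$ is the expected
  one, as $NU$ contains about $\kappa N^2$ lattice points.
\end{remark}

\begin{remark}[Periodicity]
  \label{rem:period}
  The condition in~(b) is the one used in the proof in~\cite{HK}, whereas the
  statement there has $e^{2i\theta p}U=U$. By~(b), the latter gives period $2p$.
  It need not give period $p$. Take $\tau=2i$, $w=3$ and $\eta=1$; then $\pm1$
  and $\pm2$ are digits. Let $B$ be a small disc about $0$ and
  $U=(B+1)\cup(B-1)$, so that $e^{2i\theta}U=-U=U$. Let $\xi\in\{1,2\}$ and
  $N=\xi2^{4n}=\xi\tau^{4n}$. If $B$ is small enough, \eqref{eq:lower} shows
  that $s(z\pm N)=s(z)+[\pm\xi=1]$ for all $z\in\Lambda\cap NB$. Indicating the
  region by an index, we get
  \begin{equation*}
    Z_U(N)=2Z_B(N)+[\xi=1]\,\#(\Lambda\cap NB).
  \end{equation*}
  Since $\psi_B$ has period $1$ and $\psi_U$ has period $2$, letting
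  $n\to\infty$ yields $\psi_U(0)-\psi_U(1)=\lambda(B)/\lambda(V)\neq0$.
\end{remark}

\begin{remark}[The Constant $f$]
  The function $\psi$ does not depend on the choice of $f$ or $c$.
  In~\cite{HK} a particular value $f_L$ is used, namely
  $\frac12-r/(\abs\tau^w-1)$ with $r=\sqrt{7/12}\,\abs\tau$, whenever this is
  positive. For completeness, here is their reason why it
  satisfies~\eqref{eq:lower}. We have $\cD\subseteq\tau^wV$ and
  $\tau^{-1}V\subseteq V$, and $\abs v\leq\frac12\sqrt{1+q}\leq r$ on $V$. If
  the leading digit $\xi$ of $z$ has position $j$, then
  $\tau^{-j}z=\xi+\sum_{i\geq0}\tau^{-iw}v_i$ with $v_i\in V$. Finally,
  $\abs{\xi+v_0}\geq\abs{v_0}$ gives $\abs{\xi+v_0}\geq\abs\xi/2\geq\frac12$. In
  the finitely many other cases, $f_L$ is a number chosen by computer so
  that~\eqref{eq:lower} holds. Part~(c) covers every such choice, and we have no
  need of the numerical values.
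\end{remark}

For $t\in\C\setminus\{0\}$ we put
\begin{equation*}
  F(t)=\sum_{z\in\Lambda\cap tU}s(z),\qquad
  G(t)=\frac{F(t)}{\abs t^2}-\kappa e_w\log\abs t,
\end{equation*}
and we abbreviate $\gamma=\max\{\alpha,\delta\}<2$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
  Lemma~\ref{lem:renewal} below gives a recurrence for $G$, and
  Lemma~\ref{lem:limit} solves it. The result is a continuous function $\Psi$ on
  $\C\setminus\{0\}$ with
  \begin{equation}
    \label{eq:Psi}
    \Psi(t)=\lim_{n\to\infty}G(\tau^nt),\qquad
    G(t)=\Psi(t)+O(\abs t^{\gamma-2}\log\abs t)\quad\text{for $\abs t\geq2$.}
  \end{equation}
  Set $\psi(x)=\Psi(\abs\tau^x)$. As $Z(N)=F(N)$, we obtain~\eqref{eq:main}
  and~(a). If $e^{i\theta p}U=U$, then $\abs\tau^ptU=\tau^ptU$ and thus
  $G(\abs\tau^pt)=G(\tau^pt)$ for all $t$. It follows that
  $\Psi(\abs\tau^pt)=\Psi(\tau^pt)=\Psi(t)$, which is~(b). Part~(c) is
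  Lemma~\ref{lem:series}.
\end{proof}

\begin{lemma}[The Renewal Equation]
  \label{lem:renewal}
  As $\abs t\to\infty$, we have
  \begin{equation*}
    G(t)=aG(t/\tau)+bG(t/\tau^w)+O(\abs t^{\delta-2}\log\abs t).
  \end{equation*}
\end{lemma}

\begin{proof}
  By~\eqref{eq:partition} and~\eqref{eq:s},
  \begin{equation*}
    F(t)=F(t/\tau)+\sum_{\xi\in\cD^\bullet}\;
    \sum_{y\in\Lambda\cap\tau^{-w}(tU-\xi)}\bigl(s(y)+[\xi=\eta]\bigr).
  \end{equation*}
  Replace each region $\tau^{-w}(tU-\xi)$ by $\tau^{-w}tU$. By
  Lemma~\ref{lem:boundary}(c), this adds or removes $O(\abs t^\delta)$ terms,
  each of size $O(\log\abs t)$. With Lemma~\ref{lem:boundary}(b) we get
  \begin{equation*}
    F(t)=F(t/\tau)+bq^wF(t/\tau^w)+\kappa q^{-w}\abs t^2
    +O(\abs t^\delta\log\abs t).
  \end{equation*}
  Divide by $\abs t^2$ and express $F$ in terms of $G$. The multiples of
  $\log\abs t$ cancel because $a+b=1$, and the constants cancel because
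  $e_w(a+bw)=q^{-w}$.
\end{proof}

\begin{lemma}[The Limit]
  \label{lem:limit}
  There is a continuous function $\Psi$ on $\C\setminus\{0\}$
  satisfying~\eqref{eq:Psi}.
\end{lemma}

\begin{proof}
  Let $\sigma=\abs\tau^{\gamma-2}=\max\{\rho,\abs\tau^{\delta-2}\}<1$. For
  $1\leq\abs{t_0}<\abs\tau$, put $g_n=G(\tau^nt_0)$ if $n\geq0$ and $g_n=0$ if
  $n<0$. The function $G$ is bounded on compact subsets of $\C\setminus\{0\}$,
  so Lemma~\ref{lem:renewal} gives
  \begin{equation*}
    u_n:=g_n-ag_{n-1}-bg_{n-w}=O((n+1)\sigma^n)
  \end{equation*}
  for all $n\geq0$, uniformly in $t_0$. By~\eqref{eq:Q} we have
  $\sum_nu_nX^n=Q(X)\sum_n(g_n-g_{n-1})X^n$. Lemma~\ref{lem:zeros} and
  $\rho_0<\sigma$ now yield
  \begin{equation*}
    g_n-g_{n-1}=\sum_{k=0}^nr_ku_{n-k}=O((n+1)\sigma^n).
  \end{equation*}
  Hence $g_n$ converges and differs from its limit by $O((n+1)\sigma^n)$. Every
  $t\neq0$ has the form $\tau^nt_0$ with $n=\floor{\log\abs t}$, so this
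  proves~\eqref{eq:Psi}.

  For continuity, let $\abs u\geq3$ and $\abs{u'-u}\leq1$.
  Lemma~\ref{lem:boundary} and~\eqref{eq:s} give
  $F(u')-F(u)=O(\abs u^\delta\log\abs u)$ and $F(u)=O(\abs u^2\log\abs u)$. As
  $u'/u=1+O(1/\abs u)$, the difference $G(u')-G(u)$ tends to $0$ as
  $\abs u\to\infty$, uniformly in $u'$. By~\eqref{eq:Psi}, so does
  $\Psi(u')-\Psi(u)$. Now fix $t\neq0$ and take $u=\tau^nt$, $u'=\tau^nt'$.
  Since $\Psi$ is invariant under multiplication of its argument by $\tau$, the
  supremum of $\abs{\Psi(t')-\Psi(t)}$ over $\abs{t'-t}\leq\abs\tau^{-n}$ tends
  to $0$ as $n\to\infty$.
\end{proof}

It remains to evaluate the limit. This is Delange's computation, as
in~\cite{HK}, except that an error $o(1)$ is now good enough.

\begin{lemma}[The Explicit Series]
  \label{lem:series}
  The value $\Psi(\abs\tau^x)$ is given by the formula in
  Theorem~\ref{thm:count}(c).
\end{lemma}

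\begin{proof}
  Fix $x$ and let $t=\abs\tau^x\tau^{-\floor x-c}$. Then
  $\Psi(t)=\Psi(\abs\tau^x)$, $tU=U_x$ and $\log\abs t=\{x\}-c$. Every lattice
  point $z$ in $\tau^JU_x$ satisfies
  $\abs z<d\abs\tau^{J+1-c}\leq f\abs\tau^{J+1}$, so it has no non-zero digit
  above position $J$. By Lemma~\ref{lem:boundary}(b) and~\eqref{eq:Ej}, as
  $J\to\infty$,
  \begin{equation*}
    F(\tau^Jt)=\sum_{j=0}^J\#(A_{J-j}\cap\tau^JU_x)
    =\frac{q^J}{\lambda(V)}\sum_{j=0}^J\int_{U_x}\one_{E_{J-j}}(\tau^{j-w}y)\,dy
    +O(J\abs\tau^{\delta J}).
  \end{equation*}
  Subtracting and adding $\mu_{J-j}$ in the $j$th integrand, we find
  \begin{multline*}
    G(\tau^Jt)=\kappa e_w(c+1-\{x\})+\kappa\sum_{j=0}^J(\mu_j-e_w)\\
    +\frac1{\abs t^2\lambda(V)}\sum_{j=0}^J\int_{U_x}
    \bigl(\one_{E_{J-j}}(\tau^{j-w}y)-\mu_{J-j}\bigr)\,dy+o(1).
  \end{multline*}
  By Proposition~\ref{pro:approx}, the terms of the first sum are
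  $\beta_j/\lambda(V)=O(\rho^j)$.

  In the second sum, \eqref{eq:Ej} shows that the $j$th integrand has integral
  $0$ over each scaled cell $\tau^{w-j}(z+V)$. We may therefore replace its
  domain by $\{U_x\}_{j-w}$. This set is covered by scaled cells that meet
  $\partial U_x$, so it has measure $O(\abs\tau^{(\delta-2)j})$ by
  Lemma~\ref{lem:boundary}(a). The integrands are bounded by $1$, so the terms
  have a summable bound independent of $J$. For fixed $j$,
  Proposition~\ref{pro:approx} shows that the $j$th term tends to
  \begin{equation*}
    \int_{\{U_x\}_{j-w}}\bigl(\one_E(\tau^{j-w}y)-e_w\bigr)\,dy
  \end{equation*}
  as $J\to\infty$. The formula follows by dominated convergence.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BMX}
Ian~F. Blake, V.~Kumar Murty, and Guangwu Xu, \emph{Nonadjacent radix-$\tau$
  expansions of integers in Euclidean imaginary quadratic number fields},
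Canad. J. Math. \textbf{60} (2008), 1267--1282.

\bibitem{Delange}
Hubert Delange, \emph{Sur la fonction sommatoire de la fonction ``somme des
  chiffres''}, Enseignement Math. (2) \textbf{21} (1975), 31--47.

\bibitem{DGL}
Michael Drmota, Peter~J. Grabner, and Pierre Liardet, \emph{Block additive
  functions on the Gaussian integers}, Acta Arith. \textbf{135} (2008),
299--332.

\bibitem{GK}
L\'aszl\'o Germ\'an and Attila Kov\'acs, \emph{On number system constructions},
Acta Math. Hungar. \textbf{115} (2007), 155--167.

\bibitem{GKP}
Peter~J. Grabner, Peter Kirschenhofer, and Helmut Prodinger, \emph{The
  sum-of-digits function for complex bases}, J. London Math. Soc. (2)
\textbf{57} (1998), 20--40.

\bibitem{HK}
Clemens Heuberger and Daniel Krenn, \emph{Analysis of width-$w$ non-adjacent
  forms to imaginary quadratic bases}, J. Number Theory \textbf{133} (2013),
1752--1808. Our references are to the version arXiv:1009.0488.

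\bibitem{HKexist}
Clemens Heuberger and Daniel Krenn, \emph{Existence and optimality of
  $w$-non-adjacent forms with an algebraic integer base}, Acta Math. Hungar.
\textbf{140} (2013), 90--104; arXiv:1205.4414.

\bibitem{HP}
Clemens Heuberger and Helmut Prodinger, \emph{Analysis of alternative digit
  sets for nonadjacent representations}, Monatsh. Math. \textbf{147} (2006),
219--248.

\bibitem{Koblitz}
Neal Koblitz, \emph{CM-curves with good cryptographic properties}, Advances in
Cryptology, CRYPTO '91, Lecture Notes in Comput. Sci., vol. 576, Springer,
Berlin, 1992, pp.~279--287.

\bibitem{Krenn}
Daniel Krenn, \emph{Analysis of the width-$w$ non-adjacent form in conjunction
  with hyperelliptic curve cryptography and with lattices}, Theoret. Comput.
Sci. \textbf{491} (2013), 47--70; arXiv:1209.0618.

\bibitem{Lalley}
Steven~P. Lalley, \emph{The packing and covering functions of some self-similar
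  fractals}, Indiana Univ. Math. J. \textbf{37} (1988), 699--710.

\bibitem{Solinas}
Jerome~A. Solinas, \emph{Efficient arithmetic on Koblitz curves}, Des. Codes
Cryptogr. \textbf{19} (2000), 195--249.

\bibitem{Zhou}
Nian~Hong Zhou, \emph{Periodic counting, carry synchronization, and primes in
  nonstandard numeration systems}, preprint, 2026, arXiv:2611.07446.

\end{thebibliography}

\end{document}
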